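\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\Q{{\mathcal Q}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\N{{\mathcal N}}
\def\O{{\mathcal O}}
\def\SS{{\mathcal S}_0}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\HH{{\boldsymbol H}}
\def\VV{{\boldsymbol V}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\l{\langle}
\def\r{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Undamped NSV equations with memory]
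{Undamped Navier-Stokes-Voigt equations with memory\\ are dissipative in generic 3D domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional Navier-Stokes-Voigt system with purely hereditary viscosity. Di Plinio, Giorgini, Pata and Temam constructed an exponential attractor in the presence of Ekman damping, and left open whether the forced system is dissipative without it. We show that it is, in a generic bounded domain of class $C^2$, for every force and every admissible memory kernel. For forces in a given ball, however large, this holds in a $C^2$-open and dense set of domains, which includes smooth ones. In an arbitrary domain, a damping confined to any open set is enough. In all these cases there is a regular exponential attractor.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, and let $\alpha>0$. This paper deals with the longtime behavior of the Navier-Stokes-Voigt (NSV) system with memory
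\begin{equation}\label{NSV}
\begin{cases}
\partial_t(u-\alpha\Delta u)-\displaystyle\int_0^\infty g(s)\Delta u(t-s)\,\d s+\beta u+(u\cdot\nabla)u+\nabla\pi=f,\\
\dv u=0,\qquad u_{|\partial\Omega}=0.
\end{cases}
\end{equation}
Here $u$ is the velocity, $\pi$ the pressure, $f$ a time-independent force and $g$ a convex decreasing kernel. The values of $u$ for $t\le0$ are part of the data. The Ekman friction coefficient $\beta=\beta(x)\ge0$ is a bounded function, and our main interest is in the case $\beta\equiv0$.

When $g$ is the Dirac mass, \eqref{NSV} is Oskolkov's model of a Kelvin-Voigt fluid \cite{OSK}, whose attractors are studied in \cite{CZG,KT}. Gal and Tachim-Medjo \cite{GTM} added the memory term while keeping an instantaneous viscosity. The latter was removed by Di Plinio, Giorgini, Pata and Temam \cite{DGPT}, who obtained an exponential attractor when $\beta$ is a positive constant. For $\beta=0$ they proved decay when $f=0$, and they describe a dissipative estimate with a nonzero force as apparently out of reach \cite[Remark 4.3]{DGPT}. The same difficulty appears in the Benjamin-Bona-Mahony equation with memory, for which Dell'Oro, Goubet, Mammeri and Pata \cite{DGMP} constructed the global attractor when the force is small.

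The difficulty has a simple origin. A solution of large amplitude $R$ evolves on the time scale $1/R$, on which it is close to a solution of the conservative Euler-Voigt equations. The memory only detects time integrals of the velocity. If the fast motion has zero time average, the rate of dissipation may remain bounded as $R\to\infty$, and a large force could compensate for it.

We prove that a generic wall does not permit such motions. With no restriction on $\alpha$, and for all the kernels considered in \cite{DGPT}, the system has a bounded absorbing set and a regular exponential attractor in each of the following situations.
\begin{itemize}
\item[$\diamond$] $\beta\equiv0$, $f$ is arbitrary, and some piece of $\partial\Omega$ is \emph{rough} in the sense of Definition~\ref{defrough}. This is an explicit condition on the oscillations of the curvature. It holds for a residual set of $C^2$ domains.
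\item[$\diamond$] $\beta\equiv0$, $\|f\|\le F$ with $F$ arbitrarily large, and $\Omega$ lies in a $C^2$-open and dense set of domains depending on $F$, $\alpha$ and $g$. Any smooth domain can be moved into this set by a smooth, localized, $C^2$-small deformation.
\item[$\diamond$] $\Omega$ and $f$ are arbitrary, and $\beta$ is positive on some open set, however small.
\end{itemize}
We do not settle the case of a prescribed $C^\infty$ domain, such as a ball, with $\beta\equiv0$ and arbitrary $f$.

The proof is organized as follows. Sections \ref{secMS} and \ref{secDS} contain the setting and a corrected energy functional modeled on \cite{DGMP}. In Section \ref{secD} we state the dissipative estimates and reduce them to a Liouville theorem for stationary random solutions of the Euler-Voigt equations whose time primitive is also stationary.

Section \ref{secUC} proves a unique continuation theorem for such solutions. Unique continuation fails for general solutions, since Gavrilov's compactly supported steady Euler flows \cite{GAV} solve the Euler-Voigt equations as well. We expand the solution in powers of $t$ and apply to the $n$-th coefficient a Carleman estimate whose parameter is proportional to $n$. It follows that the flow is almost frozen near the edge of its support, which is incompatible with the bound on its primitive. Analyticity in time was used for unique continuation in one-dimensional equations of this type by Rosier and Zhang \cite{RZ}.

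Section \ref{secRW} treats rough walls. An oscillating shear along a corrugated wall produces a mean Reynolds stress that no pressure can balance. This is the mechanism of steady streaming \cite{RIL}. We use it to show that the shear and the tangential pressure gradient vanish on the wall, after which unique continuation applies. The argument is close in spirit to the results stating that irregular obstacles scatter \cite{CV,SaSh}. The exponential attractor is obtained in Section \ref{secEA}, and Section \ref{secFD} lists some open questions.

\section{Mathematical Setting and Notation}\label{secMS}

\noindent
We denote by $\HH$ and $\VV$ the closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact support in $\Omega$. The $L^2$ inner product and norm are $\l\cdot,\cdot\r$ and $\|\cdot\|$, and $P$ is the Leray projection. With $A=-P\Delta$ the Stokes operator, we set
$$V^\vartheta=\mathfrak D(A^{\vartheta/2}),\qquad\|u\|_\vartheta=\|A^{\vartheta/2}u\|,\qquad M=I+\alpha A .$$
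Since $\Omega$ is of class $C^2$, we have $V^2=\VV\cap H^2$ and $V^\vartheta\subset H^\vartheta$ for $0\le\vartheta\le2$. Moreover, $P$ maps $H^\vartheta$ into $V^\vartheta$ for $0\le\vartheta<1/2$ (see \cite{GAL,MM}). By the Sobolev product rules, $B(u,v)=P(u\cdot\nabla)v$ satisfies
\begin{align}
\|B(u,v)\|_{\vartheta-3/2}&\le C\|u\|_1\|v\|_\vartheta,&&1\le\vartheta\le3/2,\label{B1}\\
\|B(u,u)\|_{2\vartheta-5/2}&\le C\|u\|_\vartheta^2,&&5/4<\vartheta<3/2.\label{B2}
\end{align}

The assumptions on the kernel are those of \cite{DGPT}. The function $\mu=-g'\not\equiv0$ is nonnegative, nonincreasing, absolutely continuous and summable on $\R^+$, and for some $\delta>0$ it satisfies the Dafermos condition
$$\mu'+\delta\mu\le0 .$$
We put $\M^\vartheta=L^2_\mu(\R^+;V^{1+\vartheta})$ and $\H^\vartheta=V^{1+\vartheta}\times\M^\vartheta$, with
$$\|(u,\eta)\|^2_{\H^\vartheta}=\|u\|_\vartheta^2+\alpha\|u\|^2_{1+\vartheta}+\|\eta\|^2_{\M^\vartheta}.$$
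The index is omitted when it is zero. The operator $T=-\partial_s$, with the condition $\eta(0)=0$, generates the right translations on $\M$.

\subsection*{General agreement}
The letters $C,c$ stand for positive constants and $\Q$ for an increasing function, all of which may change from line to line. We write $d=\dist(\cdot,\partial\Omega)$ and $\Omega_{x,r}=\Omega\cap B(x,r)$. Points of $\R^3$ are split as $y=(y',y_3)$, and $\EE$ denotes expectation.

\section{The Dynamical System}\label{secDS}

\noindent
We may assume $f\in\HH$. In terms of the history variable $\eta^t(s)=\int_0^su(t-\sigma)\,\d\sigma$ of Dafermos \cite{DAF}, problem \eqref{NSV} reads
\begin{equation}\label{PB}
\begin{cases}
M\partial_tu+\displaystyle\int_0^\infty\mu(s)A\eta(s)\,\d s+P(\beta u)+B(u,u)=f,\\
\partial_t\eta=T\eta+u.
\end{cases}
\end{equation}
This system generates a strongly continuous semigroup $S(t)$ on $\H$. See \cite[Section 3]{DGPT}, where $\beta=0$ is allowed; the term $P(\beta u)$ is a bounded linear perturbation. The energy $\E=\frac12\|(u,\eta)\|_\H^2$ satisfies, in the integrated sense,
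\begin{equation}\label{EN}
\E'+\frac\delta2\|\eta\|_\M^2+\|\sqrt\beta\,u\|^2\le\l f,u\r .
\end{equation}

As in \cite{DGMP}, we absorb the work of the force into the energy. Fix $s_*>0$ with $\mu(s_*)>0$, and $\chi\in C_c^\infty(0,s_*)$ of integral one. Set
$$w(t)=\int_0^\infty\chi(s)\eta^t(s)\,\d s,\qquad\Lambda=\E-\l f,w\r .$$
The second equation of \eqref{PB} gives $w'=u+\int\chi'\eta\,\d s$, so that
\begin{equation}\label{w}
\|w\|_1+\|w'-u\|_1\le C\|\eta\|_\M .
\end{equation}
Combining \eqref{EN} and \eqref{w}, we find
\begin{equation}\label{LAM}
\Lambda'+\frac\delta4\|\eta\|_\M^2+\|\sqrt\beta\,u\|^2\le C\|f\|^2,\qquad|\Lambda-\E|\le C\|f\|\E^{1/2}.
\end{equation}

We will also need the Euler-Voigt equations
\begin{equation}\label{EV}
MU'+B(U,U)=0 .
\end{equation}
By \eqref{B1}, this is a quadratic ordinary differential equation in $\VV$. It conserves $\l MU,U\r$, so its solutions are global and real analytic in time with values in $\VV$.

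\section{Dissipativity}\label{secD}

\noindent
After a rigid motion, $\Omega$ coincides with $\{x_3>h(x')\}$ in a cylinder over a disc $D'\subset\R^2$, for some $h\in C_c^2(\R^2)$. Let $D\Subset D'$ be a smaller open disc. We call the graph $\Gamma$ of $h$ over $D$ a \emph{patch}.

We fix a Schwartz function $\psi$ on $\R^2$, of integral one, whose Fourier transform is supported in $\{|\xi|\le1/2\}$. We set
$$\psi_j(z)=\psi(z)\e^{-\i z_j}\quad(j=1,2),\qquad\gamma=\tfrac1{100}.$$
All the moments of $\psi_j$ vanish.

\begin{definition}\label{defrough}
A number $r>0$ is a \emph{rough scale} of $\Gamma$ if
\begin{equation}\label{rough}
\Big|\int_{\R^2}h(x'+rz)\psi_j(z)\,\d z\Big|>r^{2+\gamma},\qquad\forall\,x'\in\overline D,\quad j=1,2 .
\end{equation}
The patch is \emph{rough} if it has arbitrarily small rough scales.
\end{definition}

\begin{remark}
Let $0<\gamma'<\gamma$. If $h$ is, near $\overline D$, the sum of a smooth function and
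$$\sum_{n\ge n_0}4^{-(2+\gamma')n}\big(\cos4^nx_1+\cos4^nx_2\big),$$
then $4^{-n}$ is a rough scale for all large $n$. A rough patch can therefore be of class $C^{2,\gamma'}$.
\end{remark}

\begin{theorem}\label{MAIN}
Assume one of the following conditions.
\begin{itemize}
\item[\textbf{(A)}] $\beta\equiv0$ and $\partial\Omega$ contains a rough patch.
\item[\textbf{(B)}] $\beta>0$ almost everywhere in a nonempty open subset of $\Omega$.
\end{itemize}
Then for every $F>0$ there is $K>0$ such that, whenever $\|f\|\le F$, all the solutions of \eqref{PB} satisfy
\begin{equation}\label{DISS}
\E(t)\le\max\{4\E(0)-2t,\,0\}+K,\qquad\forall\,t\ge0 .
\end{equation}
\end{theorem}

In particular $\E(t)\le\Q(\E(0))\e^{-t}+K$, and $S(t)$ has a bounded absorbing set.

To state the genericity, take any $C^2$ domain $\Omega$ and any patch. Let $\mathcal U$ be a small open ball about zero in the Banach space of the functions $k\in C^2(\R^2)$ vanishing outside $D'$. For $k\in\mathcal U$, let $\Omega_k$ be the domain obtained by replacing $h$ with $h+k$.

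\begin{theorem}\label{GEN}
Let $\beta\equiv0$.
\begin{itemize}
\item[\textbf{(i)}] For $k$ in a residual subset of $\mathcal U$, independent of $\alpha$ and $\mu$, the domain $\Omega_k$ satisfies \textbf{(A)}. Hence \eqref{DISS} holds in $\Omega_k$ for every force.
\item[\textbf{(ii)}] Given $\alpha$, $\mu$ and $F$, there is an open and dense subset of $\mathcal U$ such that, for each $k$ in it, \eqref{DISS} holds in $\Omega_k$ for all $\|f\|\le F$.
\end{itemize}
\end{theorem}

\begin{remark}
The set in \textbf{(ii)} contains functions $k\in C_c^\infty(D')$ of arbitrarily small $C^2$ norm. If $\Omega$ is smooth, so are the corresponding domains $\Omega_k$.
\end{remark}

\subsection{Driftless ensembles}
Both theorems come from a rigidity property of \eqref{EV}.

\begin{definition}
A \emph{driftless ensemble} in $\Omega$ is a stationary random process $(U(t),W(t))_{t\ge0}$ with values in $\VV\times\VV$ such that:
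\begin{itemize}
\item[$\diamond$] almost surely, $U$ solves \eqref{EV} and $W'=U$;
\item[$\diamond$] $\|U\|_1$ is bounded by a deterministic constant, and $\EE\|W(0)\|_1^2<\infty$.
\end{itemize}
It is \emph{trivial} if $U=0$ almost surely.
\end{definition}

\begin{theorem}\label{LIOU}
Under \textbf{(A)} or \textbf{(B)}, every driftless ensemble with $\beta U=0$ is trivial.
\end{theorem}

This is proved in Section \ref{secUC} under \textbf{(B)}, and in Section \ref{secRW} under \textbf{(A)}. The link with \eqref{PB} is the following.

\begin{proposition}\label{RED}
Suppose that every driftless ensemble in $\Omega$ with $\beta U=0$ is trivial. Then for every $F>0$ there is $R_0$ such that, if $\|f\|\le F$,
\begin{equation}\label{drop}
\Lambda(0)\ge R_0^2\quad\Rightarrow\quad\Lambda(1)\le\Lambda(0)-1 .
\end{equation}
When $\beta\equiv0$, the same is true in $\Omega_k$ for all $k$ in a neighborhood of zero.
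\end{proposition}

\begin{proof}
Otherwise there are solutions $(u_n,\eta_n)$, with forces bounded by $F$, such that
$$\Lambda_n(0)=R_n^2\to\infty,\qquad\Lambda_n(1)>R_n^2-1 .$$
They live in domains $\Omega_n$, where $\Omega_n=\Omega$ for the first claim and $\Omega_n=\Omega_{k_n}$ with $k_n\to0$ for the second. All fields are extended by zero. The constants below involve only the Poincar\'e and Sobolev inequalities in a fixed ball, so they do not depend on $n$.

By \eqref{LAM}, we have $|\Lambda_n-R_n^2|\le C$ on $[0,1]$. Hence $\E_n/R_n^2\to1$ uniformly on $[0,1]$, and
\begin{equation}\label{budget}
\int_0^1\big(\|\eta_n\|_\M^2+\|\sqrt\beta\,u_n\|^2\big)\,\d t\le C .
\end{equation}
For $t\in[0,R_n]$, define
$$U_n(t)=R_n^{-1}u_n(t/R_n),\qquad W_n(t)=w_n(t/R_n),$$
and denote by a bar the average over $[0,R_n]$. From \eqref{PB}, \eqref{w} and \eqref{budget},
\begin{equation}\label{approx}
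MU_n'+B(U_n,U_n)=\tilde f_n,\qquad W_n'=U_n+e_n,
\end{equation}
where $\|\tilde f_n\|_{-1}\le C/R_n$ and $\overline{\|e_n\|_1^2}\le C/R_n^2$. Furthermore,
$$\|U_n\|_1+\|U_n'\|_1+\|W_n'\|_1\le C,\qquad\overline{\|W_n\|_1^2}\le C,\qquad\overline{\|\sqrt\beta\,U_n\|^2}\to0,$$
and $\overline{\l MU_n,U_n\r}\to2$.

We first check that $U_n$ does not disappear in the limit. Since $W_n$ is uniformly Lipschitz and $\int_0^{R_n}\|W_n\|_1^2\le CR_n$, we have $\sup\|W_n\|_1\le CR_n^{1/3}$. Averaging the identity
$$\l MU_n,W_n\r'=\l MU_n,U_n+e_n\r+\l\tilde f_n,W_n\r+\l U_n\otimes U_n,\nabla W_n\r$$
and using $\|U_n\|_{L^4}^4\le C\|U_n\|\|U_n\|_1^3$, we obtain
\begin{equation}\label{nontriv}
2+o(1)\le\overline{\|U_n\|_{L^4}^2\|W_n\|_1}\le C\Big(\,\overline{\|U_n\|}\,\Big)^{1/2}.
\end{equation}

Extend $(U_n,W_n)$ as a constant for $t>R_n$, and consider the random path $(U_n,W_n)(t_0+\cdot)$ with $t_0$ uniformly distributed in $[0,R_n]$. By the bounds above and the theorems of Rellich and Ascoli, the laws of these paths are tight in $C([0,\infty);L^2\times L^2)$. Any limit law is invariant under time shifts, as in the Krylov-Bogoliubov argument.

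Let $(U,W)$ have such a law. By lower semicontinuity, $U$ is bounded in $H^1$ and $\EE\|W(0)\|_{H^1}^2<\infty$. Both fields are solenoidal and vanish outside $\overline\Omega$, so they take values in $\VV$. A solenoidal field in $C_c^\infty(\Omega)$ is a test function in $\Omega_n$ for large $n$, and the time-integrated weak form of \eqref{approx} passes to the limit. Thus $(U,W)$ is a driftless ensemble with $\beta U=0$. By \eqref{nontriv} we have $\EE\|U(0)\|>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
By Theorem \ref{LIOU}, implication \eqref{drop} holds, and it applies on every interval $[n,n+1]$. By \eqref{LAM}, $\Lambda$ increases by at most $CF^2$ on such an interval. Induction gives
$$\Lambda(t)\le\max\{\Lambda(0)-t,\,R_0^2\}+C(1+F^2).$$
Since $\frac12\E-CF^2\le\Lambda\le2\E+CF^2$, estimate \eqref{DISS} follows.\qed

\subsection{Proof of Theorem \ref{GEN}}
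Let $\mathcal U_n$ be the set of $k\in\mathcal U$ for which the perturbed patch has a rough scale $r<1/n$. This set is open.

To see that it is dense, fix $k\in\mathcal U$. The integral in \eqref{rough} for $h+k$ is $o(r^2)$, uniformly in $x'$, because $\nabla^2(h+k)$ is uniformly continuous and the moments of $\psi_j$ vanish. Take $\chi\in C_c^\infty(D')$ equal to $1$ near $\overline D$, and add to $k$ the function
$$\eps r^2\chi(x')\big(\cos(x_1/r)+\cos(x_2/r)\big).$$
Its $C^2$ norm is at most $C\eps$. After the addition, the integral has modulus $(\eps/2+o(1))r^2$, which exceeds $r^{2+\gamma}$ for small $r$.

Hence $\bigcap_n\mathcal U_n$ is residual, and \textbf{(i)} is proved. By the last claim of Proposition \ref{RED}, implication \eqref{drop} holds in a neighborhood of each point of this dense set. This gives \textbf{(ii)}.\qed

\section{Unique Continuation}\label{secUC}

\noindent
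The main result of this section is deterministic and involves no boundary condition.

\begin{theorem}\label{UC}
Let $\O\subset\R^3$ be open and connected, and let $U:[0,\infty)\to H^1(\O)$ be real analytic and solenoidal. Assume that $\omega=\curl U$ solves
\begin{equation}\label{vort}
\partial_t(\omega-\alpha\Delta\omega)+\curl(\omega\times U)=0,
\end{equation}
and that for some $G\in L^2(\O)$
\begin{equation}\label{G}
\Big|\frac1t\int_0^t(t-s)\omega(s)\,\d s\Big|\le G\quad\text{a.e. in }\O,\qquad\forall\,t>0 .
\end{equation}
If $U(t)$ vanishes for all $t$ in a fixed nonempty open set, then $U\equiv0$.
\end{theorem}

Almost every path of a driftless ensemble satisfies \eqref{G}, with
$$G=\sup_{t>0}\frac1t\int_0^t|\curl(W(s)-W(0))|\,\d s .$$
Indeed, the $L^2$ maximal ergodic inequality, applied for almost every $x$ and then integrated in $x$, gives $\EE\|G\|^2\le C\,\EE\|W(0)\|_1^2$. Therefore Theorem \ref{UC} implies Theorem \ref{LIOU} under \textbf{(B)}.

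\subsection{Carleman estimates}
We set
$$\phi(y)=|y|^{-1}-\tfrac23,\qquad\Delta_\tau=\e^{\tau\phi}\Delta\e^{-\tau\phi},$$
and, for a distribution $\zeta$,
$$[\zeta]_q=\inf\big\{\|F\|_{L^q}+\|F_0\|_{L^q}:\ \zeta=\dv F+\tau F_0\big\}.$$
For $\xi\perp\nabla\phi$ with $|\xi|=|\nabla\phi|$, the weight satisfies H\"ormander's condition
$$\phi''(\nabla\phi,\nabla\phi)+\phi''(\xi,\xi)=|y|^{-3}|\nabla\phi|^2>0 .$$
The Carleman estimate for sources in divergence form (see \cite{IP}, or \cite[Theorem 2.4]{CET} for a local statement) thus gives
\begin{equation}\label{CAR}
\|\nabla w\|+\tau\|w\|\le C\tau^{1/2}[\Delta_\tau w]_2
\end{equation}
for all large $\tau$ and all $w\in H^1$ supported in $\{1/2\le|y|\le4\}$. We need two consequences. Sharper estimates of this kind can be found in \cite{CET,DET}.

\begin{lemma}\label{LP}
For large $\tau$ and $w$ supported in $\{1\le|y|\le3\}$,
\begin{align}
\|w\|_{L^6}&\le C\tau^{1/6}[\Delta_\tau w]_2&&\text{if }w\in H^1,\label{C1}\\
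\|w\|&\le C\tau^{-1/6}[\Delta_\tau w]_{3/2}&&\text{if }w\in L^2.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Write $\Delta_\tau w=\dv F+\tau F_0$. After a cutoff, we may assume that $F$ and $F_0$ are supported in $\{3/4\le|y|\le7/2\}$. Take a partition of unity $\{\chi_j\}$ on this shell, subordinate to balls of radius $\tau^{-1/2}$ and centers $y_j$, with bounded overlap. Let $\tilde\chi_j$ be similar cutoffs, equal to $1$ on these balls.

Let $P_j$ be the operator $\Delta_\tau$ with $\phi$ replaced by its linearization at $y_j$. On the support of $\tilde\chi_j$, the difference $\Delta_\tau-P_j$ and the commutators of $\Delta_\tau$ with the cutoffs have the form
\begin{equation}\label{lot}
c\cdot\nabla+c_0,\qquad|c|\le C\tau^{1/2},\quad|c_0|+|\nabla c|\le C\tau^{3/2}.
\end{equation}
The symbol $p_j$ of $P_j$ vanishes on a circle $\mathcal C_j$ of radius comparable to $\tau$. Put
$$m_j=(|p_j|^2+\tau^3)^{1/2},\qquad n_j=(\tau+|\xi|)/m_j .$$
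For a suitable $C_1$, the function $m_j$ is comparable to $\tau(\tau^{1/2}+\dist(\xi,\mathcal C_j))$ when $|\xi|\le C_1\tau$, and to $|\xi|^2$ otherwise. Integrating in the two directions normal to the circle, we get
\begin{equation}\label{mult}
\|n_j\|_{L^3(|\xi|\le C_1\tau)}\le C\tau^{1/6},\qquad\|n_j\|_{L^6(\R^3)}\le C\tau^{-1/6}.
\end{equation}

By \eqref{CAR} and \eqref{lot}, we can write $P_j(\chi_jw)=\dv F^j+\tau F_0^j$ with
$$\sum_j\big(\|F^j\|^2+\|F_0^j\|^2+\tau\|\chi_jw\|^2\big)\le C\big(\|F\|^2+\|F_0\|^2\big).$$
The right-hand side therefore controls $\sum_j\|\widehat{\chi_jw}/n_j\|^2$. Now use \eqref{mult} and the Hausdorff-Young inequality for $|\xi|\le C_1\tau$, and the Sobolev inequality for $|\xi|>C_1\tau$. This gives
$$\|\chi_jw\|_{L^6}\le C\tau^{1/6}\|\widehat{\chi_jw}/n_j\|,$$
and summing over $j$ proves \eqref{C1}.

For \eqref{C2}, let $\zeta_j=\dv(\chi_jF)+\tau\chi_jF_0$ and $I^2=\sum_j\|\hat\zeta_j/m_j\|^2$. By \eqref{mult}, the Hausdorff-Young inequality and the inclusion $\ell^{3/2}\subset\ell^2$,
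$$I\le C\tau^{-1/6}\big(\|F\|_{L^{3/2}}+\|F_0\|_{L^{3/2}}\big).$$
Define $\hat z_j=\bar p_jm_j^{-2}\hat\zeta_j$ and $z=\sum_j\tilde\chi_jz_j$. Then
$$\|z_j\|\le\|\hat\zeta_j/m_j\|,\qquad\|P_jz_j-\zeta_j\|\le\tau^{3/2}\|\hat\zeta_j/m_j\| .$$
Writing the operators \eqref{lot} in divergence form, we infer that $\|z\|\le CI$ and $[\Delta_\tau(w-z)]_2\le C\tau^{1/2}I$. In particular $w-z\in H^1$, and \eqref{CAR} yields $\|w-z\|\le CI$.
\end{proof}

\subsection{Proof of Theorem \ref{UC}}
Suppose that $B(x_0,3\rho)\Subset\O$ and that $U$ vanishes in $B(x_0,\rho)$ for all times. We show that it vanishes in $B(x_0,3\rho/2)$, provided that $\rho\le1$ and $\rho\|G\|^2$ is smaller than a constant depending only on $\alpha$. This proves the theorem, because the largest open set where $U$ vanishes can then have no boundary point in $\O$.

We use the variable $y=(x-x_0)/\rho$, without rescaling $U$ or $t$, and we take the curl in $y$. Then \eqref{G} holds in $B_3=\{|y|<3\}$ with a function $\tilde G$ such that
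\begin{equation}\label{Gt}
\|\tilde G\|^2\le\rho^{-1}\|G\|^2 .
\end{equation}
Expand $U=\sum U_nt^n$ and $\omega=\sum\omega_nt^n$. For some $N\ge1$,
$$\|U_n\|_{H^1(B_3)}+\|\omega_n\|_{L^2(B_3)}\le N^{n+1}.$$
All the coefficients vanish in $B_1$, and they satisfy
\begin{equation}\label{rec}
-\Delta U_n=\curl\omega_n,\qquad(\alpha\Delta-\rho^2)\omega_{n+1}=\frac\rho{n+1}\curl\sum_{j+k=n}\omega_j\times U_k .
\end{equation}
It is enough to prove that $\omega_0=0$ in $B_{3/2}=\{\phi>0\}$. Indeed, \eqref{rec} and the analyticity of solutions to homogeneous elliptic equations with constant coefficients then show, by induction, that all the $U_n$ vanish in $B_{3/2}$. We suppose therefore that $\omega_0\ne0$ in $B_{3/2}$.

\smallskip\noindent\emph{Step 1. Weighted bounds on the coefficients.}
Let $\tau_n=(n+1)\tau$ and $\phi_+=\max\{\phi,0\}$, and set
$$a_n=N^{n+1}+\|\e^{\tau_n\phi_+}\omega_n\|_{L^2(B_3)}.$$
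Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. The weights are at most $1$ where $\chi\ne1$. Applying \eqref{C1} with parameter $\tau_k$ to $\e^{\tau_k\phi}\chi U_k$, we get
$$\|\e^{\tau_k\phi_+}U_k\|_{L^6(B_3)}\le C\tau_k^{1/6}a_k .$$
If $j+k=n$, then $\tau_j+\tau_k=\tau_{n+1}$, and so
$$\|\e^{\tau_{n+1}\phi}\,\omega_j\times U_k\|_{L^{3/2}(B_3)}\le C\tau_{n+1}^{1/6}a_ja_k .$$
Next we apply \eqref{C2} with parameter $\tau_{n+1}$ to $\e^{\tau_{n+1}\phi}\chi\omega_{n+1}$. For large $\tau$ the term $\rho^2\omega_{n+1}$ is absorbed. The powers of $\tau_{n+1}$ cancel, and we obtain
$$a_{n+1}\le C_0N^{n+2}+\frac{C_0\rho}{n+1}\sum_{j+k=n}a_ja_k,$$
where $C_0$ depends only on $\alpha$.

Put $\kappa=2C_0\rho a_0$. Since $a_0\to\infty$ as $\tau\to\infty$, we can fix $\tau$ such that
$$a_0\ge2C_0N,\qquad\kappa\ge N,\qquad\|\e^{\tau\phi}\omega_0\|^2_{L^2(B_{3/2})}\ge a_0^2/2 .$$
By induction, $a_n\le a_0\kappa^n$ for all $n$.

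\smallskip\noindent\emph{Step 2. The vorticity is frozen on most shells.}
For integers $j\ge0$, let
$$S_j=\{j\le\tau\phi<j+1\},\qquad a_{n,j}=\|\e^{\tau_n\phi}\omega_n\|_{L^2(S_j)}.$$
Call $j$ \emph{good} if $a_{n,j}\le(4\kappa)^na_{0,j}$ for all $n\ge1$. The sum of $a_{0,j}^2$ over the other indices is at most $\sum_{n\ge1}(4\kappa)^{-2n}a_n^2\le a_0^2/15$. Hence
\begin{equation}\label{good}
\sum_{j\text{ good}}a_{0,j}^2\ge a_0^2/3 .
\end{equation}
For good $j$ we have
$$\|\omega_n\|_{L^2(S_j)}\le\e\,(4\kappa\e^{-j})^n\|\omega_0\|_{L^2(S_j)}.$$
So the Taylor series of $\omega$ converges in $L^2(S_j)$ up to the time $t_j=\e^j/(40\kappa)$. Its sum is $\omega(t)$, because $\omega$ is analytic on the whole half-line. Consequently,
$$\|\omega(t)-\omega_0\|_{L^2(S_j)}\le\tfrac13\|\omega_0\|_{L^2(S_j)},\qquad0\le t\le t_j .$$
Using \eqref{G} at $t=t_j$, we deduce
$$\|\tilde G\|_{L^2(S_j)}\ge\tfrac13t_j\|\omega_0\|_{L^2(S_j)}\ge c\,a_{0,j}/\kappa .$$
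We square and sum over the good $j$. By \eqref{good}, $\|\tilde G\|^2\ge c/\rho^2$. In view of \eqref{Gt}, this means $\rho\|G\|^2\ge c$, contrary to the choice of $\rho$.\qed

\section{Rough Walls}\label{secRW}

\noindent
In this section $\Gamma$ is a rough patch and $(U,W)$ is a driftless ensemble. Our goal is to show that the extension of $U$ by zero still solves \eqref{vort} across $\Gamma$.

\subsection{Regularity of the ensemble}
The flow \eqref{EV} has no smoothing effect, but the bound on $W$ provides some regularity.

\begin{lemma}\label{REG}
We have $\EE\|U(0)\|_\vartheta^2<\infty$ for every $\vartheta<3/2$. Moreover, almost surely $U\in C^1([0,\infty);V^{5/3})$.
\end{lemma}

\begin{proof}
For dyadic $k$, let $\Pi_k$ be the spectral projection of $A^{1/2}$ on $[k,2k)$. Apply $\Pi_k$ to the identity
$$U(0)=\frac{W(t)-W(0)}t-\frac1t\int_0^t(t-s)U'(s)\,\d s .$$
Using stationarity and optimizing in $t$, we find for $q=1,2$ and any $\theta\in\R$
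$$\big(\EE\|\Pi_kU\|_1^q\big)^{2/q}\le C\big(\EE\|\Pi_kU'\|_1^q\big)^{1/q}\le Ck^{-1-\theta}\big(\EE\|B(U,U)\|_\theta^q\big)^{1/q}.$$

Suppose that $\EE\|U\|_\vartheta^2<\infty$ for some $\vartheta\in[1,3/2)$. Take $q=2$ and $\theta=\vartheta-3/2$. By \eqref{B1} and the boundedness of $\|U\|_1$, we get $\EE\|U\|_{\vartheta'}^2<\infty$ for all $\vartheta'<\vartheta/2+3/4$. Iterating from $\vartheta=1$ proves the first claim.

Now take $q=1$ and $\theta=5/12$. By \eqref{B2} with $\vartheta=35/24$, we have $\EE\|\Pi_kU\|_1\le Ck^{-17/24}$. Since $17/24>2/3$, it follows that $U(0)\in V^{5/3}$ almost surely. This regularity persists, because $\|M^{-1}B(U,U)\|_{5/3}\le C\|U\|_1\|U\|_{5/3}$.
\end{proof}

\subsection{Test functions}
For $x\in\Gamma$, we use orthonormal coordinates $y$ centered at $x$, with $e_3$ the inner normal. Near $x$ the wall is a graph $y_3=h_x(y')$. We extend $h_x$ to $\R^2$ in such a way that, uniformly in $x$,
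$$|h_x|\le C|y'|^2,\qquad|\nabla h_x|\le C|y'|,\qquad|\nabla^2h_x|\le C .$$

Let $\SS$ be the class of Schwartz functions, on $\R^2$ or on $\{z_3\ge0\}$, whose Fourier transform in $z'$ is supported in a fixed annulus $\{c\le|\xi|\le1/c\}$. It is stable under differentiation and under multiplication by polynomials. Boundedness in $\SS$ refers to the Schwartz seminorms.

\begin{lemma}\label{GEO}
Let $r$ be a small rough scale and $x\in\Gamma$. For every symmetric $2\times2$ matrix $\Sigma\ge0$ there is $\varphi$, in a fixed bounded subset of $\SS$, such that
$$\Big|\int_{\R^2}h_x(rz')\,\Sigma:\nabla^2\varphi(z')\,\d z'\Big|\ge c\,r^{2+\gamma}\tr\Sigma .$$
\end{lemma}

\begin{proof}
We may assume $\tr\Sigma=1$. Let $J$ be the map $\zeta\mapsto(\zeta,\nabla h(x')\cdot\zeta)$ from $\R^2$ onto the tangent plane. Then
$$h_x(J\zeta)=\frac{h(x'+\zeta)-h(x')-\nabla h(x')\cdot\zeta}{\sqrt{1+|\nabla h(x')|^2}}+O(|\zeta|^3),$$
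so \eqref{rough} gives $|\int h_x(rJz)\psi_j(z)\,\d z|\ge cr^{2+\gamma}$.

Put $\tilde\Sigma=J^{-1}\Sigma J^{-T}$, and choose $j$ with $\tilde\Sigma_{jj}\ge\frac12\tr\tilde\Sigma$. On the support of $\hat\psi_j$ we have
$$|\tilde\Sigma^{1/2}\xi|\ge\big(\tfrac1{\sqrt2}-\tfrac12\big)(\tr\tilde\Sigma)^{1/2}\ge c .$$
We can therefore solve $\tilde\Sigma:\nabla^2\tilde\varphi=\psi_j$ by Fourier division. The function $\varphi=\tilde\varphi\circ J^{-1}$ has the required property.
\end{proof}

For a vector field $\Theta\in\SS$, the half-space Stokes problem
$$-\Delta\Psi+\nabla q=\Theta,\qquad\dv\Psi=0,\qquad\Psi_{|z_3=0}=0$$
has a solution $(\Psi,q)$ in $\SS$, depending continuously on $\Theta$, as one sees by Fourier transform in $z'$. We set $\N\Theta=(\partial_3\Psi-qe_3)_{|z_3=0}$. For solenoidal $R$, Green's formula reads
\begin{equation}\label{green}
\int_{z_3>0}R\cdot\Theta=\int_{z_3>0}\nabla R:\nabla\Psi+\int_{z_3=0}R\cdot\N\Theta .
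\end{equation}
The next lemma computes the Reynolds stress produced by a shear $z_3a$ over a corrugation.

\begin{lemma}\label{SYM}
For every $\varphi\in\SS$ there is a solenoidal $\Phi\in\SS$, vanishing near $z_3=0$ and depending continuously on $\varphi$, with the following property. For each $a\in\R^2\times\{0\}$, the field $\Theta_a=z_3(\nabla\Phi+\nabla\Phi^T)a$ satisfies
$$a\cdot\N\Theta_a=(a\cdot\nabla)^2\varphi .$$
\end{lemma}

\begin{proof}
Fix a nonzero $\varrho\in C_c^\infty(\R^+)$ with $\varrho\ge0$. For $\varphi_0\in\SS$, let
$$\Phi=\big(\varrho'(z_3)\nabla\varphi_0(z'),\,-\varrho(z_3)\Delta\varphi_0(z')\big).$$
Let $k=|\xi|>0$. The bounded solution of the homogeneous Stokes system with boundary value $a\e^{\i\xi\cdot z'}$ is
$$R=\Big(a-\frac{a\cdot\xi}k\,z_3\,\xi,\ -\i(a\cdot\xi)z_3\Big)\e^{\i\xi\cdot z'-kz_3}.$$
The field $Y=z_3(a\cdot\nabla)R+R_3a$ satisfies
$$Y_3=(a\cdot\xi)^2z_3^2\,\e^{\i\xi\cdot z'-kz_3},\qquad\xi\cdot(Y_1,Y_2)=-\i kY_3 .$$
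Write $\tilde\varphi_0(\xi)=\int\e^{\i\xi\cdot z'}\varphi_0\,\d z'$. By \eqref{green} and an integration by parts,
\begin{align*}
\int_{\R^2}\e^{\i\xi\cdot z'}a\cdot\N\Theta_a\,\d z'&=\int R\cdot\Theta_a=-\int Y\cdot\Phi\\
&=k(a\cdot\xi)^2\tilde\varphi_0(\xi)\int_0^\infty z_3^2\big(\varrho\,\e^{-kz_3}\big)'\,\d z_3\\
&=-(a\cdot\xi)^2\nu(\xi)\tilde\varphi_0(\xi),
\end{align*}
where $\nu(\xi)=2k\int_0^\infty z_3\varrho\,\e^{-kz_3}\,\d z_3>0$. It remains to choose $\varphi_0=\nu(-\i\nabla)^{-1}\varphi$.
\end{proof}

\subsection{The wall shear}
Given a small rough scale $r$, we define a length $\ell$, a frequency $\lambda$, an amplitude $\sigma$ and a time $t_\ell$ by
$$r=\ell^{37/36},\qquad\lambda=\ell/r=\ell^{-1/36},\qquad\sigma=\ell^{-1/200},\qquad t_\ell=\sigma^{-1}\ell^{-11/6}.$$
We also put $m(s)=\min\{s,1-s\}$ and
$$e_r(x,t)=r^{-3}\int_{\Omega_{x,r}}|\nabla U(t)|^2 .$$
The following lemma concerns a single path.

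\begin{lemma}\label{LOC}
Let $x\in\Gamma$ be such that
\begin{gather}
\frac1{t_\ell}\int_0^{t_\ell}\int_{\Omega_{x,3\ell}}|\nabla U|^2\le\sigma^2\ell^3,\label{H1}\\
\int_{\Omega_{x,3\ell}}|\nabla W(t)|^2\le\ell^2\quad\text{for }t=0,\ t_\ell/2,\ t_\ell.\label{H2}
\end{gather}
Then, with $C$ independent of $x$, $r$ and the path,
$$\int_0^1m(s)\,e_r(x,t_\ell s)\,\d s\le C\ell^{1/200}.$$
\end{lemma}

\begin{proof}
In the coordinates attached to $x$, set
$$u(y,s)=\frac1{\sigma\ell}\,U(\ell y+c_0\ell^2e_3,\,t_\ell s),\qquad0\le s\le1 .$$
The wall becomes the graph of
$$\tilde h(y')=\ell^{-1}h_x(\ell y')-c_0\ell .$$
On $\{|y'|\le1\}$ we have $\|\tilde h\|_{C^2}\le C\ell$, and we fix $c_0$ so that $\tilde h\le0$ there. Let
$$\mathcal D=\{|y'|<1,\ 0<y_3-\tilde h(y')<1\},\qquad Q_j=\{|y'|<2^{-j},\ 0<y_3<2^{-j}\}.$$
Bounds on quantities depending on $s$ are understood in $L^2(0,1)$. With this convention, \eqref{H1} says that $u=O(1)$ in $H^1(\mathcal D)$.

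\smallskip\noindent\emph{Step 1. Two averaged equations.}
Put $\eps=\sigma t_\ell\ell^2=\ell^{1/6}$. For a solenoidal $\Phi\in H_0^1(\mathcal D)$, equation \eqref{EV} gives
$$X'=\eps\l u\otimes u,\nabla\Phi\r,\qquad\text{where}\qquad X=\alpha\l\nabla u,\nabla\Phi\r+\ell^2\l u,\Phi\r .$$
By \eqref{H2}, the integrals of $u$ over $(0,\frac12)$ and $(\frac12,1)$ have $H^1(\mathcal D)$ norm at most $C\ell^{-1/2}/(\sigma t_\ell)=C\ell^{4/3}$. We use the identities
$$X-\int_0^1X=\K X',\qquad\int_{1/2}^1X-\int_0^{1/2}X=\int_0^1mX',$$
where $\K Z(s)=\int_0^1(s'-\mathbf 1_{s'>s})Z(s')\,\d s'$. The operator $\K$ maps $L^1(0,1)$ into $L^\infty(0,1)$. We obtain
\begin{gather}
\alpha\l\nabla u,\nabla\Phi\r=\eps\l\K(u\otimes u),\nabla\Phi\r+O(\ell^{4/3})\|\nabla\Phi\|,\label{E1}\\
\int_0^1m\,\l u\otimes u,\nabla\Phi\r\,\d s=O(\ell^{7/6})\|\nabla\Phi\| .\label{E2}
\end{gather}

\smallskip\noindent\emph{Step 2. Approximation by a smooth field.}
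The map
$$u\mapsto\bar u,\qquad\bar u(y)=\big(u_1,\,u_2,\,u_3-u_1\partial_1\tilde h-u_2\partial_2\tilde h\big)\big(y',y_3+\tilde h(y')\big),$$
is an isomorphism of $H^1(\mathcal D)$ onto $H^1(Q_0)$ that preserves solenoidality and zero traces. It changes the forms in \eqref{E1} by $O(\ell)$. Hence $\bar u$ satisfies \eqref{E1} in $Q_0$ with an error $O(\ell)$, and it vanishes on $y_3=0$.

Let $v_0=0$. For $j=0,\dots,6$, let $v_{j+1}$ be the solenoidal field in $Q_j$, equal to $\bar u$ on $\partial Q_j$, such that
$$\alpha\l\nabla v_{j+1},\nabla\Phi\r=\eps\l\K(v_j\otimes v_j),\nabla\Phi\r$$
for all solenoidal $\Phi\in H^1_0(Q_j)$. Subtracting the two equations and using $H^1\subset L^4$, we get by induction
$$\bar u-v_{j+1}=O(\eps^{j+1}+\ell)\quad\text{in }H^1(Q_j).$$
By the local regularity of the Stokes system at a flat wall \cite[Chapter IV]{GAL}, and again by induction, $v_{j+1}=O(1)$ in $C^n(\overline Q_{j+1})$ for every $n$.

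Since $\eps^6=\ell$, both $v_6$ and $v_7$ are within $O(\ell)$ of $\bar u$ in $H^1(Q_7)$. Being smooth, they are also within $O(\ell)$ of $u$ in $H^1(Q)$, where $Q=Q_8\subset\mathcal D$. We set
$$v=v_7,\qquad R=u-v,\qquad a(s)=\partial_3v(0,s).$$
The vector $a$ is horizontal, because $v$ is solenoidal and vanishes on $y_3=0$. From \eqref{E1} and the equation for $v_7$,
\begin{equation}\label{R1}
R=O(\ell)\ \text{ in }H^1(Q),\qquad\l\nabla R,\nabla\Phi\r=O(\ell^{7/6})\|\nabla\Phi\|
\end{equation}
for solenoidal $\Phi\in H_0^1(Q)$.

To find the trace of $R$, note that $u(y',0)=(I+O(\ell))\,\bar u(y',-\tilde h(y'))$, with $0\le-\tilde h\le C\ell$. The field $\bar u-v$ is $O(\ell)$ in $H^1$ and vanishes on $y_3=0$. Its trace at height $-\tilde h$ is therefore $O(\ell^{3/2})$ in $L^2$. Thus
\begin{equation}\label{R2}
R(y',0)=-\tilde h(y')\,\partial_3v(y',0)+O(\ell^{3/2})\quad\text{in }L^2(|y'|<2^{-8}).
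\end{equation}

\smallskip\noindent\emph{Step 3. Testing at frequency $\lambda$.}
We use two facts about a field $\Theta\in\SS$. First, the integral of $\Theta(\lambda y)$ against a function bounded in every $C^n$ is $O(\lambda^{-n})$ for all $n$, by the vanishing moments. Second, if $\Theta$ is solenoidal and vanishes on $z_3=0$, then $\Theta(\lambda y)$ becomes a solenoidal field in $H_0^1(Q)$ after a cutoff and a Bogovskii correction, both of size $O(\lambda^{-n})$. As $\lambda$ is a negative power of $\ell$, such errors are negligible.

Apply \eqref{green} with $\lambda^{-2}\Psi(\lambda y)$ in place of $\Psi$, and insert \eqref{R1} and \eqref{R2}. The constant $-c_0\ell$ in $\tilde h$ gives a negligible term, since $v$ is smooth. At $y'=z'/\lambda$, the rest of $\tilde h$ is
$$\ell^{-1}h_x(rz')=O(\ell\lambda^{-2}|z'|^2),$$
while $\partial_3v=a+O(|z'|/\lambda)$. Since $\ell^{7/6}=\ell\lambda^{-6}$, we obtain for every $\Theta\in\SS$
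\begin{equation}\label{R3}
\int_QR\cdot\Theta(\lambda y)\,\d y=-\frac1{\ell\lambda^3}\int_{\R^2}h_x(rz')\,a\cdot\N\Theta(z')\,\d z'+O(\ell\lambda^{-6}).
\end{equation}
In particular, the left-hand side is $O(\ell\lambda^{-5})$.

Now let
$$\Sigma=\int_0^1m\,a\otimes a\,\d s .$$
Choose $\varphi$ by Lemma \ref{GEO} and $\Phi$ by Lemma \ref{SYM}, and test \eqref{E2} with $\Phi(\lambda y)$. The contribution of $v\otimes v$ is negligible, and that of $R\otimes R$ is $O(\ell^2)$. Therefore
$$\int_0^1m\int_QR\cdot(\nabla\Phi+\nabla\Phi^T)(\lambda y)\,\lambda v(y)\,\d y\,\d s=O(\ell\lambda^{-6}).$$
By Taylor's formula,
$$\lambda v(z/\lambda)=z_3a+\sum_{j=1}^5\lambda^{-j}p_j(z)+O(\lambda^{-6}|z|^7),$$
where the $p_j$ are polynomials with $O(1)$ coefficients. The terms $p_j$ contribute $O(\ell\lambda^{-6})$ by \eqref{R3}, and the remainder does so by \eqref{R1}. We are left with \eqref{R3} for $\Theta=\Theta_a$, and Lemma \ref{SYM} gives
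$$\Big|\int_{\R^2}h_x(rz')\,\Sigma:\nabla^2\varphi\,\d z'\Big|\le C\ell^2\lambda^{-3}=Cr^2\lambda^{-1}.$$
By the choice of $\varphi$, we conclude that $\tr\Sigma\le Cr^{-\gamma}\lambda^{-1}$.

Finally, after rescaling and flattening, $\Omega_{x,r}$ lies in $Q\cap\{|y|\le C/\lambda\}$. There $\nabla v=a\otimes e_3+O(1/\lambda)$. Since $\bar u-v=O(\ell)$ in $H^1$,
$$\int_0^1m(s)\,e_r(x,t_\ell s)\,\d s\le C\sigma^2\big(\tr\Sigma+\lambda^{-2}+\lambda^3\ell^2\big)\le C\sigma^2r^{-\gamma}\lambda^{-1}.$$
The last quantity equals $C\ell^{27/3600}\le C\ell^{1/200}$.
\end{proof}

\begin{corollary}\label{SHEAR}
Almost surely, $\nabla U(t)$ and $\nabla U'(t)$ vanish on $\Gamma$ for all $t$.
\end{corollary}

\begin{proof}
Consider the product of the probability with the surface measure on $\Gamma$. By stationarity, Lemma \ref{REG} and Hardy's inequality, the integral of the left-hand side of \eqref{H1} is at most
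$$C\ell^2\,\EE\int_{d<3\ell}|\nabla U(0)|^2\le C_\vartheta\ell^{2\vartheta},\qquad1\le\vartheta<3/2 .$$
This is $o(\sigma^2\ell^3)$ when $\vartheta$ is close to $3/2$. Likewise, by dominated convergence, the integral of the left-hand side of \eqref{H2} is $o(\ell^2)$. So both hypotheses hold outside a set of measure $o(1)$, as $r\to0$ along the rough scales.

By Lemma \ref{LOC} and stationarity,
$$\frac14\,\EE\int_\Gamma\min\{1,e_r(x,0)\}=\EE\int_\Gamma\int_0^1m(s)\min\{1,e_r(x,t_\ell s)\}\,\d s\to0 .$$
On the other hand, $\nabla U(0)\in H^{2/3}$ almost surely, and so $e_r(\cdot,0)\to\frac{2\pi}3|\nabla U(0)|^2$ in $L^1(\Gamma)$. Hence $\nabla U(0)=0$ on $\Gamma$. The same is true at all rational times, and the claim follows because $U\in C^1([0,\infty);V^{5/3})$.
\end{proof}

\subsection{The wall pressure}
Fix a path for which Lemma \ref{REG} and Corollary \ref{SHEAR} hold, and fix a time. Then $Z=(U\cdot\nabla)U$ belongs to $H^{2/3}$, and
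$$U'-\alpha\Delta U'+\nabla p=-Z,\qquad U'\in H^2,\quad p\in H^1 .$$
Let $\Phi\in C_c^\infty(\R^3)$ be solenoidal, with support meeting $\partial\Omega$ only inside $\Gamma$. Since $U'$ and $\nabla U'$ vanish on $\Gamma$,
\begin{equation}\label{PR}
\int_\Omega\big[U'\cdot(\Phi-\alpha\Delta\Phi)-U\otimes U:\nabla\Phi\big]=-\int_\Gamma p\,\Phi\cdot n .
\end{equation}

\begin{lemma}\label{PRESS}
The pressure $p$ is constant on $\Gamma$.
\end{lemma}

\begin{proof}
For a smooth scalar $\theta$ whose support meets $\partial\Omega$ only inside $\Gamma$, we have $\l U',\nabla\theta\r=\l\Delta U',\nabla\theta\r=0$. Hence $\l\nabla p+Z,\nabla\theta\r=0$, and $p$ solves a Neumann problem near $\Gamma$. Interpolating between the $H^1$ and $H^2$ estimates for that problem, we find $p\in H^{5/3}$ near $\Gamma$. Thus the tangential gradient $\nabla_\Gamma p$ lies in $H^{1/6}_{\rm loc}(\Gamma)$. Moreover, by Hardy's inequality, $U/d^{5/3}$ and $U'/d^2$ are locally square integrable up to $\Gamma$.

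Let $\Gamma'\Subset\Gamma$ and $x\in\Gamma'$, and let $r$ be a small rough scale. For $\varphi\in\SS$, let $\varphi^\sharp$ be the harmonic function with boundary value $\varphi$ that decays as $z_3\to\infty$. It is defined on $\R^3$ and decreases rapidly in each half-space $\{z_3\ge-C\}$. With $\chi\in C_c^\infty(\R^3)$ equal to $1$ near the origin, we take in \eqref{PR}
$$\Phi=r(\partial_2\Psi,-\partial_1\Psi,0),\qquad\Psi(y)=\chi(y/\sqrt r)\,\varphi^\sharp(y/r).$$
In the part of $\Omega$ where $\Psi\ne0$ we have $y_3\ge-Cr$. So, for every $n$,
$$|\Phi|+r|\nabla\Phi|\le C_n(1+|y|/r)^{-n},\qquad|\Delta\Phi|\le C_nr^n .$$
The left-hand side of \eqref{PR} is therefore bounded by a function $I_1(x)$, the same for all $\varphi$ in a bounded set, with
$$\int_{\Gamma'}I_1\le C\big(r^2\cdot r^{5/2}+r\cdot r^{10/3}\big)\le Cr^{4+1/3}.$$

On the right-hand side, regard $p$ and $\Psi$ on the wall as functions $p^*,\Psi^*$ of $y'$, and let $\nabla^\perp=(-\partial_2,\partial_1)$. An integration by parts gives
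$$\int_\Gamma p\,\Phi\cdot n=r\int p^*\big(\partial_2\Psi^*\partial_1h_x-\partial_1\Psi^*\partial_2h_x\big)\,\d y'=r\int\Psi^*\,\nabla^\perp p^*\cdot\nabla h_x\,\d y'.$$
We replace $\Psi^*$ by $\varphi(y'/r)$, and $\nabla^\perp p^*$ by its value $b$ at $x$, for which $|b|=|\nabla_\Gamma p(x)|$. Since $|\nabla h_x(rz')|\le Cr|z'|$, the error is at most
$$I_2(x)=Cr^4\Big(r|b|+\int_{|z'|\le Cr^{-1/2}}\frac{|\nabla^\perp p^*(rz')-b|}{(1+|z'|)^{4}}\,\d z'\Big).$$
The $H^{1/6}$ regularity of $\nabla_\Gamma p$ gives $\int_{\Gamma'}I_2\le Cr^{4+1/6}$. What remains is
$$-r^2\int h_x(rz')\,b\cdot\nabla\varphi(z')\,\d z'.$$

If $b\ne0$, put $e=b/|b|$ and choose $\varphi=e\cdot\nabla\varphi_0$, where $\varphi_0$ is given by Lemma \ref{GEO} with $\Sigma=e\otimes e$. The last expression then has modulus at least $c|b|r^{4+\gamma}$. Thus
$$c\,r^{4+\gamma}|\nabla_\Gamma p(x)|\le I_1(x)+I_2(x)\quad\text{for a.e. }x\in\Gamma'.$$
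We integrate over $\Gamma'$ and let $r\to0$ along the rough scales. Since $\gamma<1/6$, we get $\nabla_\Gamma p=0$.
\end{proof}

\subsection{Proof of Theorem \ref{LIOU} under \textbf{(A)}}
Let $\O$ be the union of $\Omega$ and a small ball centered on $\Gamma$, and extend $U$ by zero to $\O$. By Lemma \ref{PRESS}, the right-hand side of \eqref{PR} vanishes for every solenoidal $\Phi\in C_c^\infty(\O)$. Hence, almost surely, the extension solves \eqref{vort} in $\O$. It is analytic in time with values in $H^1(\O)$, it satisfies \eqref{G}, and it vanishes in the nonempty open set $\O\setminus\overline\Omega$. By Theorem \ref{UC}, $U\equiv0$.\qed

\section{Exponential Attractors}\label{secEA}

\noindent
A compact, positively invariant set $\mathfrak E\subset\H$ is an \emph{exponential attractor} if it has finite fractal dimension and attracts all bounded subsets of $\H$ at a common exponential rate.

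\begin{theorem}\label{EA}
Under the assumptions of Theorem \ref{MAIN}, or for the domains and forces of Theorem \ref{GEN}, the semigroup $S(t)$ has an exponential attractor bounded in $\H^1$.
\end{theorem}

\begin{corollary}
In the same cases, $S(t)$ has a global attractor, which is bounded in $\H^1$ and has finite fractal dimension in $\H$.
\end{corollary}

Once \eqref{DISS} is known, one can follow the scheme of \cite{DGPT}. We use the criterion of Danese, Geredeli and Pata \cite{DGP}, in the form given in \cite[Lemma 7.4]{DGPT}.

\begin{lemma}\label{ABS}
The conclusion of Theorem \ref{EA} holds if the conditions below are met. In them, $z,z_1,z_2$ range over the ball of $\H^1$ of an arbitrary radius $R$, and $\psi_R$ is a function vanishing at infinity.
\begin{itemize}
\item[\textbf{(i)}] Some ball of $\H^1$ attracts the bounded subsets of $\H$ exponentially.
\item[\textbf{(ii)}] The first component $u$ of $S(t)z$ satisfies $\int_t^{2t}\|\partial_su\|_1^2\,\d s\le\Q(R+t)$ for large $t$.
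\item[\textbf{(iii)}] $\|S(t)z\|_{\H^1}\le\psi_R(t)+R_1$, with $R_1$ independent of $R$.
\item[\textbf{(iv)}] $S(t)=L(t)+K(t)$, where
\begin{align*}
\|L(t)z_1-L(t)z_2\|_\H&\le\psi_R(t)\|z_1-z_2\|_\H,\\
\|K(t)z_1-K(t)z_2\|_{\H^1}&\le\Q(R+t)\|z_1-z_2\|_\H,
\end{align*}
and the pair $(\bar w,\bar\zeta)=K(t)z_1-K(t)z_2$ solves $\partial_t\bar\zeta=T\bar\zeta+\bar w$ with $\bar\zeta^0=0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{EA}]
Let $L(t)$ be the linear semigroup obtained by dropping $f$, $\beta$ and $B$ from \eqref{PB}. It is exponentially stable on $\H$ \cite[Sections 5 and 8]{DGPT}. It commutes with the powers of $A$, so it is exponentially stable on every $\H^\vartheta$, with the same rate $\varkappa>0$. We write $S(t)=L(t)+K(t)$, where
$$K(t)z=\int_0^tL(t-s)\big(M^{-1}\mathcal F(u(s)),0\big)\,\d s,\qquad\mathcal F(u)=f-P(\beta u)-B(u,u).$$
Note that $\|(M^{-1}\mathcal F,0)\|_{\H^\vartheta}\le C\|\mathcal F\|_{\vartheta-1}$.

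For \textbf{(i)}, by \eqref{DISS} it suffices to take $z$ in an absorbing set. Then $\|\mathcal F(u)\|_{-1/2}\le C$ by \eqref{B1}. Hence $u=u_L+u_K$, with $\|u_L\|_1\le C\e^{-\varkappa t}$ and $\|u_K\|_{3/2}\le C$. Using \eqref{B1} again,
$$\|B(u,u_K)\|\le C,\qquad\|B(u,u_L)\|_{-1}\le C\e^{-\varkappa t}.$$
So $S(t)z$ is the sum of a term bounded in $\H^1$ and a term of size $C(1+t)\e^{-\varkappa t}$ in $\H$.

Condition \textbf{(ii)} follows from \eqref{PB} and \eqref{DISS}, which bound $\|\partial_tu\|_1$ uniformly in time.

For \textbf{(iii)}, \eqref{B1} and interpolation give $\|\mathcal F(u)\|\le\eps\|u\|_2+\Q_\eps(\|u\|_1)$ for every $\eps>0$. Taking $\eps$ small, the Duhamel formula and the Gronwall lemma yield, for $t\ge t_0\ge0$,
$$\|S(t)z\|_{\H^1}\le C\e^{-\varkappa(t-t_0)/2}\|S(t_0)z\|_{\H^1}+\sup_{s\ge t_0}\Q(\|u(s)\|_1).$$
We apply this first with $t_0=0$, and then with $t_0$ the time of entrance into the absorbing set.

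Finally, we have
$$\|\mathcal F(u_1)-\mathcal F(u_2)\|\le C\big(1+\|u_1\|_2+\|u_2\|_2\big)\|u_1-u_2\|_1 .$$
Together with \textbf{(iii)}, the continuous dependence in $\H$ and the definition of $K(t)$, this gives \textbf{(iv)}.
\end{proof}

\section{Further Developments}\label{secFD}

\noindent
We close with three questions that our method leaves open.

\subsection*{I}
By Proposition \ref{RED}, the undamped system is dissipative for all forces in any domain that carries no nontrivial driftless ensemble. We do not know whether such an ensemble can exist in some smooth bounded domain. By Theorem \ref{UC}, its velocity could not vanish for all times on any open set.

\subsection*{II}
The exponent $\gamma=1/100$ has not been optimized. However, Lemma \ref{LOC} works on time intervals short enough for the nonlinearity to be a perturbation near the wall. The effect of a much flatter corrugation would only be visible on longer intervals. Genericity in the $C^\infty$ topology therefore seems to need a different idea.

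\subsection*{III}
The constant $K$ in \eqref{DISS} comes from a compactness argument. It would be interesting to estimate it, along with the dimension of the attractor, in terms of $F$ and of the roughness of the wall.

\end{document}
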